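\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title[The sharp threshold for phaseless compressed sensing]
{The sharp threshold for $\ell_1$ minimization in phaseless compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Voroninski and Xu proved that $O(k\log(n/k))$ Gaussian measurements suffice to recover every $k$-sparse $x_0\in\R^n$, up to sign, by minimizing $\|x\|_1$ subject to $|Ax|=|Ax_0|$. We determine the exact constant as $k$ and $n/k$ grow. Recovery of all $k$-sparse signals has a sharp threshold at $m=C_*k\log(n/k)$, where $C_*\approx8.394$ is given by an explicit scalar equation. Above the threshold, recovery is exact and stable with exponentially high probability, and below it recovery fails. For a worst-case signal fixed in advance, the sharp constant is $2\pi^2/(\pi^2-4)\approx3.363$. These are the phaseless counterparts of the Donoho--Tanner constants $2e$ and $2$. The proof uses a transportation inequality to reduce the problem to one about probability measures on the plane.
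\end{abstract}

\maketitle

\section{Introduction}

Restricted isometry properties, which originate in the work of Cand\`es and Tao \cite{CT}, give the right order for the number of measurements in many sparse recovery problems, but they lose constant factors. For $\ell_1$ minimization with linear Gaussian measurements, the constants were found by Donoho and Tanner \cite{DT}. When $n/k$ is large, their threshold is $2k\log(n/k)$ for one $k$-sparse signal in $\R^n$, and $2ek\log(n/k)$ for all such signals at once. The purpose of this paper is to find the corresponding constants when the signs of the measurements are lost.

Let $A\in\R^{m\times n}$, and write $|Ax|$ for the vector of absolute values of the entries of $Ax$. {\em Phaseless compressed sensing} asks for a $k$-sparse $x_0$, up to sign, given $|Ax_0|$. A generic matrix with $2k$ rows determines $\pm x_0$ as the sparsest solution \cite{WX}. We study the relaxation
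\begin{equation}\label{eq:l1}
\min_{x\in\R^n}\|x\|_1\quad\text{subject to}\quad |Ax|=|Ax_0|.
\end{equation}
Voroninski and Xu \cite{VX} introduced the strong restricted isometry property (SRIP) and used it to show that, for Gaussian $A$ with $m=O(k\log(n/k))$, the minimizers of \eqref{eq:l1} are $\pm x_0$ for every $k$-sparse $x_0$.

Their theorem has since been extended in several directions. Han and Xu \cite{HX} obtained nearly optimal SRIP levels, and Gao, Wang and Xu \cite{GWX} proved stability and instance optimality. Xia and Xu proved exact recovery \cite{XX1} and instance optimality \cite{XX2} for complex signals. The latter paper, which also covers real signals, builds on the optimal bi-Lipschitz constants of $x\mapsto|Ax|$ found in \cite{XXX}. Chen and Maleki \cite{CM} gave an efficient instance optimal algorithm, at the price of about $k^3$ measurements. The recovery theorems for \eqref{eq:l1} in these works assume $m\ge Ck\log(en/k)$ for a sufficiently large $C$. A precise transition is known when only the phases are observed \cite{CLM}, since that problem can be rewritten as a convex program. To our knowledge, none was known for the non-convex problem \eqref{eq:l1}.

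We locate the threshold of \eqref{eq:l1}, with matching upper and lower bounds, both for all signals and for a fixed signal. Losing the signs multiplies the required number of measurements by about $1.544$ and $1.681$, respectively. The spurious solutions that we construct below the thresholds are far from the signal: they have one large entry and many small ones, all outside the support of $x_0$.

Section 2 states the results, and Section 3 collects the tools we use. In Section 4 we prove a transportation inequality, use it to turn a failure of \eqref{eq:l1} into a probability measure on $\R^2$, and show when no such measure can exist. Section 5 proves the main theorems, and Section 6 lists some remaining questions.

\section{Main results}

Throughout, $A\in\R^{m\times n}$ has independent $\mathcal N(0,1)$ entries, and $\zeta$ is a standard normal variable with density $\varphi$ and distribution function $\Phi$. We put $[n]:=\{1,\dots,n\}$, $t_+:=\max\{t,0\}$ and $\dist(x,x_0):=\min\{\|x-x_0\|_2,\|x+x_0\|_2\}$.

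\begin{defi}
Let $g(d):=\E\log\big(2\Phi(d|\zeta|)\big)$, and let $d_*\in(0.618,0.62)$ be a root of
\begin{equation}\label{eq:root}
\log\Big(1+\frac{d}{g'(d)}\Big)+2dg'(d)+g'(d)^2-2g(d)-1=0.
\end{equation}
Set
\[
\beta:=\frac{d_*}{g'(d_*)},\qquad \lambda_*:=\frac1{1+\beta}-\frac{d_*^2}{\beta^2},\qquad C_*:=\frac2{\lambda_*}.
\]
\end{defi}

Such a root exists by Section 3. The next theorem holds for any choice of root, so $C_*$ does not depend on the choice. Numerically, $d_*\approx0.6194$, $\beta\approx1.934$ and $C_*\approx8.394$.

\begin{theo}\label{th:all}
For every $\epsilon\in(0,1)$ there are $K,c>0$ such that the following hold whenever $n\ge Kk$.

{\rm (i)} If $m\ge(C_*+\epsilon)k\log(n/k)$, then with probability at least $1-e^{-cm}$,
\begin{equation}\label{eq:stable}
\dist(x,x_0)\le K\left(\frac{\big\||Ax|-|Ax_0|\big\|_2}{\sqrt m}+\frac{(\|x\|_1-\|x_0\|_1)_+}{\sqrt k}\right)
\end{equation}
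for all $k$-sparse $x_0\in\R^n$ and all $x\in\R^n$. In particular, the set of minimizers of \eqref{eq:l1} is $\{\pm x_0\}$ for every $k$-sparse $x_0$.

{\rm (ii)} If $k\ge K$ and $m\le(C_*-\epsilon)k\log(n/k)$, then with probability at least $1-e^{-ck\log(n/k)}$ there are a $k$-sparse $x_0$ and an $x$ with $|Ax|=|Ax_0|$ and $\|x\|_1<\|x_0\|_1$.
\end{theo}

When the signal is chosen before the matrix, the constant has a closed form.

\begin{theo}\label{th:one}
Let $C_0:=2\pi^2/(\pi^2-4)$. For every $\epsilon\in(0,1)$ there are $K,c>0$ such that the following hold whenever $n\ge Kk$ and $S_0\subset[n]$ is a fixed set of size $k$.

{\rm (i)} If $m\ge(C_0+\epsilon)k\log(n/k)$, then with probability at least $1-e^{-cm}$, \eqref{eq:stable} holds for all $x_0$ supported in $S_0$ and all $x\in\R^n$.

{\rm (ii)} Fix $x_0$ with entries $\pm k^{-1/2}$ on $S_0$ and $0$ elsewhere. If $k\ge K$ and $m\le(C_0-\epsilon)k\log(n/k)$, then with probability at least $1-e^{-ck\log(n/k)}$, $x_0$ is not a minimizer of \eqref{eq:l1}.
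\end{theo}

\begin{remark}
The SRIP argument cannot reach $C_*$, because it needs linear recovery of all $k$-sparse vectors from half of the rows. Our proof of Theorem \ref{th:all}(ii), with $(b,\beta,\lambda_*)$ replaced by $(0,e-1,1/e)$, shows that such recovery fails with fewer than $(2e-\epsilon)k\log(n/k)$ rows. Hence no improvement of the SRIP levels gives a constant below $4e\approx10.87$.
\end{remark}

\begin{remark}
Instance optimality holds at the same threshold. Let $x_0\in\R^n$ be at $\ell_1$ distance $\sigma$ from the $k$-sparse vectors, and let $\|x\|_1\le\|x_0\|_1$. Write $x_0=x_1+u$, where $x_1$ keeps the $k+\lfloor\eta k\rfloor$ largest entries and $\eta=\eta(\epsilon)$ is small. Then $\|u\|_1\le\sigma$ and $\|u\|_2\le\sigma/\sqrt{\eta k}$. Applying \eqref{eq:stable} to $x_1$ and \eqref{eq:upper} below to $u$ bounds $\dist(x,x_0)$ by $O_\epsilon\big(\||Ax|-|Ax_0|\|_2/\sqrt m+\sigma/\sqrt k\big)$.
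\end{remark}

\section{Preliminaries}

{\bf Entropy and transportation.}
Let $\gamma_D$ be the standard Gaussian measure on $\R^D$. For a random vector $X\in\R^D$, let $H(X)$ be {\em twice} the relative entropy of its law with respect to $\gamma_D$. As a function of the law, $H$ is convex and weakly lower semicontinuous, and its sublevel sets are tight. It obeys the chain rule and does not increase under orthogonal projection onto a subspace. Moreover,
\begin{equation}\label{eq:gibbs}
H(X)\ge2\E h(X)-2\log\int e^h\,d\gamma_D
\end{equation}
whenever $h(X)$ is integrable, and $H(X)$ is the supremum of the right side over bounded continuous $h$ \cite{DE}. By approximation, a fixed countable family of bounded Lipschitz functions suffices. We write $\cW_2(X,Y)$ for the least value of $\|X-Y\|_{L^2}$ over all couplings.

Let $W$ be real with $H(V,W)<\infty$, and let $F(\cdot\mid V)$ be its conditional distribution function. We call $W':=\Phi^{-1}(F(W\mid V))$ the {\em Gaussianization of $W$ given $V$}. This is one step of the Knothe--Rosenblatt map. The variable $W'$ is standard normal and independent of $V$, and $(V,W')$ determines $W$ almost surely. Talagrand's inequality \cite{Tal}, applied conditionally on $V$, gives
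\begin{equation}\label{eq:tal}
\E(W-W')^2\le H(V,W)-H(V).
\end{equation}
We also use the decay of entropy along the Ornstein--Uhlenbeck semigroup \cite[Chapter 5]{BGL}. If $r$ is a probability density with respect to $\gamma_1$, $0\le q\le1$, and $r_q(u):=\E r(\sqrt q\,u+\sqrt{1-q}\,\zeta)$, then
\begin{equation}\label{eq:ou}
\int r_q\log r_q\,d\gamma_1\le q\int r\log r\,d\gamma_1.
\end{equation}

{\bf Gaussian concentration.}
An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/(2L^2)}$. The norm of an $m\times s$ standard Gaussian matrix exceeds $\sqrt m+\sqrt s+t$ with probability at most $e^{-t^2/2}$; see \cite{DS}.

{\bf Block decomposition.}
As in \cite{CRT}, the {\em $q$-blocks} $u^1,u^2,\dots$ of a vector $u$ keep its $q$ largest entries in magnitude, then the next $q$, and so on. They satisfy
\begin{equation}\label{eq:block}
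\|u^{j+1}\|_2\le\|u^j\|_2,\qquad \sqrt q\,\|u^{j+1}\|_2\le\|u^j\|_1.
\end{equation}

{\bf The function $g$.}
The function $\kappa:=\varphi/\Phi$ is positive, decreasing and convex \cite{Sam}, and $\kappa'=-\kappa(t+\kappa)$. In particular, $g$ is increasing and concave. For $t\ge0$ we have
\begin{equation}\label{eq:mills}
t\kappa(t)\le0.3,
\end{equation}
because $0.3\Phi(t)-t\varphi(t)$ is smallest at $t=\sqrt{0.7}$, where it is positive.

Apart from values of elementary functions and of $\Phi$, our only numerical input is the following six one-dimensional integrals, evaluated by quadrature. We use them only to within $2\cdot10^{-5}$:
\begin{equation}\label{eq:table}
\begin{aligned}
g(0.618)&\approx0.28739,& g'(0.618)&\approx0.32071,& g'(0.51)&\approx0.36386,\\
g(0.62)&\approx0.28803,& g'(0.62)&\approx0.31996,& g'(0.81)&\approx0.25631.
\end{aligned}
\end{equation}
The left side of \eqref{eq:root} is below $-0.001$ at $0.618$ and above $0.0005$ at $0.62$, so $d_*$ exists. The function $d^2/\beta-2g(d)$ is stationary at $d_*$. Hence \eqref{eq:root} and the concavity of $g$ give
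\begin{equation}\label{eq:saddle}
\log(1+\beta)+\frac{d^2}\beta-2g(d)\ge(1+\beta)\lambda_*+\frac{(d-d_*)^2}\beta\qquad(d\ge0),
\end{equation}
with equality at $d=d_*$. We also have
\begin{equation}\label{eq:num}
1.92<\beta<1.94,\qquad0.2375<\lambda_*<0.2383.
\end{equation}
The first three inequalities follow from \eqref{eq:table} and the monotonicity of $g'$. The last one follows from \eqref{eq:saddle} at $d=0.62$.

\section{A transportation inequality and the reduction to the plane}

In this section we consider sequences of triples $(m,n,k)$ with
\begin{equation}\label{eq:regime}
n/k\to\infty,\qquad \frac{2k\log(n/k)}m\to\lambda\in[0,\infty).
\end{equation}
Then $m\to\infty$ and $k=o(m)$. We suppress the index of the sequence. The {\em empirical law} of $u_1,\dots,u_D\in\R^m$ is the law of a uniformly chosen row of the matrix $[u_1,\dots,u_D]$.

\begin{lem}\label{le:typical}
Assume \eqref{eq:regime}. Let $S_0\subset[n]$ be deterministic sets of size at most $k$, and let $\mathcal E$ be events with $\PP(\mathcal E)\ge e^{-o(m)}$. One can choose a sequence of matrices $A\in\mathcal E$ with the following properties.

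{\rm (i)} For each integer $r\ge1$, uniformly in $u\in\R^n$,
\begin{equation}\label{eq:upper}
\frac{\|Au\|_2}{\sqrt m}\le\big(1+\sqrt{\lambda r}+o(1)\big)\Big(\|u\|_2+\frac{\|u\|_1}{\sqrt{rk}}\Big).
\end{equation}

{\rm (ii)} Fix $D$ and $p\ge0$. Suppose that, along a subsequence, $v_1,\dots,v_D$ are orthonormal vectors supported in $S_0\cup T$ with $|T|\le(p+o(1))k$, and that the empirical law of $Av_1,\dots,Av_D$ converges weakly to the law of $X$. Then $H(X)\le\lambda p$.
\end{lem}
\begin{proof}
For $p>0$ there are at most $\exp((\lambda p/2+o(1))m)$ sets $T$ of size at most $pk$. Fix $r$ and $\eta>0$. Outside an event of exponentially small probability in $m$, every submatrix with at most $rk$ columns has norm at most $(1+\sqrt{\lambda r}+\eta)\sqrt m$. By \eqref{eq:block}, this gives \eqref{eq:upper} with $\eta$ in place of $o(1)$.

Next fix $D$, $p>0$ and a bounded Lipschitz function $h$. For a fixed orthonormal system, let $\mu$ be the empirical law of $Av_1,\dots,Av_D$. By Markov's inequality,
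\[
\int h\,d\mu\le\log\int e^h\,d\gamma_D+\lambda p/2+\eta
\]
fails with probability at most $e^{-m(\lambda p/2+\eta)}$. The orthonormal systems supported in $S_0\cup T$ have nets of any fixed mesh with $e^{O(k)}=e^{o(m)}$ elements. Take a union bound over $T$ and the nets, and use \eqref{eq:upper} to pass from a system to its nearest net point. Outside an event of exponentially small probability, the inequality then holds for all systems, with $2\eta$ in place of $\eta$.

Let $p$ and $\eta$ be rational and let $h$ range over the countable family of Section 3. This gives countably many conditions. Any finite number of them hold at some point of $\mathcal E$, far enough along the sequence. A diagonal choice of $A$ proves the lemma.
\end{proof}

In the next lemma, $X$ will describe the columns on the support of $x_0$, and $W$ the blocks of a competitor outside that support. The lemma replaces $W$ by a Gaussian vector and removes its share from all the entropy bounds simultaneously. The cost will match the $\ell_1$ norm of those blocks.

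\begin{lem}\label{le:transport}
Let $X\in\R^M$ and $W\in\R^N$ be random vectors, and let $\rho,P_1,\dots,P_M\ge0$ and $P_0=0$. Suppose that
\[
H(X_{\le l},W_{\le j})\le P_l+j\rho\qquad(0\le l\le M,\ 0\le j\le N).
\]
Then, on an extended probability space, there is $W'\in\R^N$ such that $H(X_{\le l},W')\le P_l$ for $0\le l\le M$, and
\begin{equation}\label{eq:cost}
\Big\|\sum_j\sigma_j(W_j-W_j')\Big\|_{L^2}\le\sqrt\rho\sum_j\sigma_j\qquad\text{whenever }\sigma_1\ge\dots\ge\sigma_N\ge0.
\end{equation}
\end{lem}
\begin{proof}
Put $c_j(l):=H(X_{\le l},W_{\le j})-H(X_{\le l},W_{<j})\ge0$, and extend $c_j$ to $[0,M]$ by linear interpolation. We first choose $0\le s_1\le\dots\le s_N\le s_{N+1}:=M$ such that
\begin{equation}\label{eq:fill}
\sum_{j\le i}c_j(s_j)\le i\rho\quad(1\le i\le N),\qquad\text{with equality if }s_i<s_{i+1}.
\end{equation}
The inequalities hold when $s_1=\dots=s_N=0$. Raise these numbers to the largest common value in $[0,M]$ for which the inequalities hold. If that value is less than $M$, then by continuity equality holds for some $i$. Freeze $s_1,\dots,s_i$ and repeat with the remaining numbers. Each round either reaches $M$ or freezes a further index at which equality holds. This gives \eqref{eq:fill}.

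Let $U$ be uniform on $[0,1)$ and independent of $(X,W)$, and put $l_j:=\lfloor s_j+U\rfloor$. Then $l_1\le\dots\le l_N$ and $\E c_j(l_j)=c_j(s_j)$. For each value of $U$, let $W_j'$ be the Gaussianization of $W_j$ given $(X_{\le l_j},W_{<j})$. By \eqref{eq:tal}, $\E(W_j-W_j')^2\le c_j(s_j)$. The Cauchy--Schwarz inequality gives $\sum_{j\le i}\sqrt{c_j(s_j)}\le i\sqrt\rho$ for every $i$, and summation by parts gives \eqref{eq:cost}.

Now fix $l$, and let $i$ be the number of $j\le N$ with $s_j<l$. Then $\sum_{j\le i}c_j(s_j)=i\rho$. Condition on $U$. For $j>i$ we have $l_j\ge l$, so $W_j'$ is standard normal and independent of $(X_{\le l},W'_{<j})$. These coordinates contribute nothing to $H(X_{\le l},W')$.

For $j\le i$ we have $l_j\le l$. Order the coordinates of $(X_{\le l},W_{\le i})$ so that $W_j$ is preceded by exactly $(X_{\le l_j},W_{<j})$. Replacing every $W_j$ by $W_j'$ preserves the $\sigma$-fields generated by initial segments. In the chain rule, the terms belonging to $X$ are therefore unchanged, and the terms $c_j(l_j)$ become zero. Averaging over $U$ and using convexity, we obtain
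\[
H(X_{\le l},W')\le H(X_{\le l},W_{\le i})-\sum_{j\le i}c_j(s_j)\le P_l.\qedhere
\]
\end{proof}

We can now pass from a failure of \eqref{eq:stable} to the plane.

\begin{lem}\label{le:reduce}
Let $A$ be as in Lemma \ref{le:typical}. Suppose that $x_0$ is $k$-sparse and
\[
\|x-x_0\|_2=1\le\|x+x_0\|_2,\qquad\big\||Ax|-|Ax_0|\big\|_2=o(\sqrt m),\qquad\|x\|_1\le\|x_0\|_1+o(\sqrt k).
\]
Then there are $y\ne z$ in $\R^2$ with $\ip{y,z}\ge0$, numbers $\Gamma,\tau\ge0$, and a random vector $\xi\in\R^2$ such that
\begin{enumerate}
\item[(a)] $H(\xi)\le\lambda$;
\item[(b)] $\big\||\ip{y,\xi}|-|\ip{z,\xi}|\big\|_{L^2}\le\sqrt\lambda\,\Gamma$;
\item[(c)] $\cW_2(\ip{z,\xi},\|z\|_2\zeta)\le\sqrt\lambda\,\tau$;
\item[(d)] $\Gamma\le\|y-tz\|_2-(1-t)\tau$ for $0\le t\le1$.
\end{enumerate}
If $x_0$ is supported in $S_0$, we may take $H(\xi)=0$.
\end{lem}
\begin{proof}
We pass to subsequences freely. Let $S$ be the support of $x_0$ and put $w:=x_{S^c}$. Then $\|w\|_2\le1$ and
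\begin{equation}\label{eq:cone}
\|w\|_1-o(\sqrt k)\le\|x_0\|_1-\|x_S\|_1\le\|x_0-x_S\|_1\le\sqrt k.
\end{equation}
From the assumption on the measurements we use only that the empirical law of $|Ax|-|Ax_0|$ tends to the point mass at $0$.

We first reduce to the case where $\|x_0\|_2$ is bounded. Suppose that $\|x_0\|_2\to\infty$, and put $u:=x_0-x$. Entrywise,
\[
\big||Ax|-|Ax_0|\big|=\min\{|Au|,\,|2Ax_0-Au|\}.
\]
By Lemma \ref{le:typical}, the empirical laws of $Au$ and $Ax_0/\|x_0\|_2$ are tight, and every limit of the latter has a density. So the second term in the minimum tends to infinity in empirical law, and $Au$ tends to $0$. Replace $(x_0,x)$ by $(x_0-x_S,w)$, keeping $S$. These two vectors are orthogonal with difference $u$. By \eqref{eq:cone} they satisfy the assumptions, in the weaker form just described.

We may thus assume that the Gram matrix of $(x_0,x)$ converges to that of some pair $(y,z)$, and that
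\[
\|x_S\|_1/\sqrt k\to\tau,\qquad(\|x_0\|_1-\|x_S\|_1)/\sqrt k\to\Gamma\ge0.
\]
The inequality $\|x_0\|_1-t\|x_S\|_1\le\sqrt k\,\|x_0-tx\|_2$ gives (d).

Fix $\eta\in(0,1)$. Constants in $O(\eta)$ will depend only on $\lambda$ and $\sup\|x\|_2$. We may assume that either $k\to\infty$ or $k$ is constant. Put $q:=\lceil\eta^2k\rceil$ in the first case and $q:=1$ in the second, and let $p:=\lim q/k>0$. For $u\in\{x_S,w\}$ and every $i$, the $q$-blocks satisfy
\begin{equation}\label{eq:blocksum}
\sqrt q\sum_{j\le i}\|u^j\|_2\le\sum_{j\le i}\|u^j\|_1+O(\eta\sqrt k).
\end{equation}
This follows from \eqref{eq:block} in the first case and is trivial in the second. Let $\bar w:=\sum_{j>N}w^j$, so that $\|\bar w\|_2\le\|w\|_1/\sqrt{Nq}$. Take $r\ge\eta^{-2}$ in \eqref{eq:upper}, and then take $N$ large and fixed. Eventually,
\begin{equation}\label{eq:tail}
\|\bar w\|_2\le\eta,\qquad\|A\bar w\|_2/\sqrt m\le\sqrt{\lambda/k}\,\|\bar w\|_1+O(\eta).
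\end{equation}

Normalize the nonzero blocks of $x_S$. Append to this list the normalized component of $x_0$ orthogonal to them, if it is nonzero, and call the result $v_1,\dots,v_M$. Let $v_1',v_2',\dots$ be the normalized nonzero blocks among $w^1,\dots,w^N$. Along a subsequence the lengths of both lists are constant, the coefficients of $x_0$ and $x-\bar w$ in this orthonormal system converge, and the joint empirical law of $(Av_l)_l$, $(Av_j')_j$ and $A\bar w$ converges to the law of some $(X,W,R)$. Write $\theta_l,\sigma_l',\sigma_j$ for the limiting coefficients of $x_0$, $x_S$ and $w-\bar w$. Then
\[
Y:=\sum_l\theta_lX_l\quad\text{satisfies}\quad|Y|=\Big|\sum_l\sigma_l'X_l+\sum_j\sigma_jW_j+R\Big|\quad\text{almost surely.}
\]

By Lemma \ref{le:typical}(ii), Lemma \ref{le:transport} applies with $\rho=\lambda p$ and $P_l=\min\{l\rho,\lambda\}$. If $S\subset S_0$, it applies with $P_l=0$. Put $Z:=\sum\sigma_l'X_l+\sum\sigma_jW_j'$. By \eqref{eq:cost}, \eqref{eq:cone}--\eqref{eq:tail} and Fatou's lemma,
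\[
\big\||Y|-|Z|\big\|_{L^2}\le\sqrt{\lambda p}\sum_j\sigma_j+\|R\|_{L^2}\le\sqrt\lambda\,\Gamma+O(\eta).
\]
The vector $W'$ is standard Gaussian, since $P_0=0$. Let $X_l'$ be the Gaussianization of $X_l$ given $(W',X_{<l})$, so that $(X',W')$ is standard Gaussian. By \eqref{eq:tal}, $\sum_{l\le i}\E(X_l-X_l')^2\le H(X_{\le i},W')\le i\rho$. The $\sigma_l'$ are nonincreasing, so the argument for \eqref{eq:cost} gives
\[
\Big\|\sum_l\sigma_l'(X_l-X_l')\Big\|_{L^2}\le\sqrt{\lambda p}\sum_l\sigma_l'\le\sqrt\lambda\,\tau+O(\eta).
\]

Project $(X,W')$ onto a plane containing the coefficient vectors of $Y$ and $Z$, first appending independent standard normal coordinates if necessary. This gives $\xi_\eta,y_\eta,z_\eta$ that satisfy (a), and satisfy (b) and (c) up to $O(\eta)$. If $S\subset S_0$, then $H(\xi_\eta)=0$. The entries of the Gram matrices of $(y_\eta,z_\eta)$ and $(y,z)$ differ by at most $\eta^2$. Let $\eta\to0$. Tightness and lower semicontinuity complete the proof.
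\end{proof}

It remains to find the values of $\lambda$ for which (a)--(d) are possible. For $\alpha=(\alpha_1,\alpha_2)\in[0,\pi/2)^2$, set
\[
\Delta_\alpha(u,w):=\min\{|u-w\tan\alpha_1|,\,|u+w\tan\alpha_2|\}.
\]
If $\alpha_1\le\alpha_2$, then $\Delta_\alpha(u,w)=\big||u+aw|-b|w|\big|$, where
\begin{equation}\label{eq:ab}
a:=\tfrac12(\tan\alpha_2-\tan\alpha_1),\qquad b:=\tfrac12(\tan\alpha_2+\tan\alpha_1).
\end{equation}

\begin{lem}\label{le:angle}
Let $\alpha_1\le\alpha_2$. Then
\[
\int\Delta_\alpha^2\,d\gamma_2\ge1-\frac4{\pi^2},\qquad\int e^{-\Delta_\alpha^2}\,d\gamma_2\le0.707.
\]
If the second integral is at least $0.69945$, then $a\le0.415\,b$ and $0.458\le b\le0.71$.
\end{lem}
\begin{proof}
For any $\alpha\in[0,\pi/2)^2$, put $\psi:=\alpha_1+\alpha_2$. Let $\Lambda_t(\alpha)$ be the length of the set of $\theta\in[-\pi/2,\pi/2]$ with $\Delta_\alpha(\sin\theta,\cos\theta)\le t$. For $0\le t\le1$, this set is the union of two intervals with centers $\alpha_1$, $-\alpha_2$ and half-lengths $h_i=\arcsin(t\cos\alpha_i)$. The function $s\mapsto\arcsin(t\cos s)$ is $1$-Lipschitz and concave on $[0,\pi/2)$. Hence $|h_1-h_2|\le\psi$, and
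\[
\Lambda_t(\alpha)=h_1+h_2+\min\{h_1+h_2,\psi\}
\]
is a symmetric concave function of $\alpha$. Also, $\Lambda_1(\alpha)=\pi$ if $\psi\le\pi/2$.

Let $s:=\min\{\psi/2,\pi/4\}$. For $t\le1$ we have $\Lambda_t(\alpha)\le\Lambda_t(\psi/2,\psi/2)\le\Lambda_t(s,s)$, where the last step uses $\Lambda_t(\pi/4,\pi/4)=4\arcsin(t/\sqrt2)$. For $t\ge1$ we have $\Lambda_t(s,s)=\pi$. Integration in polar coordinates gives
\[
\int\Delta_\alpha^2\,d\gamma_2\ge\int\Delta_{(s,s)}^2\,d\gamma_2=1+\tan^2s-\frac4\pi\tan s\ge1-\frac4{\pi^2}.
\]
It also gives
\[
\int e^{-\Delta_\alpha^2}d\gamma_2=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{d\theta}{1+2\Delta_\alpha(\sin\theta,\cos\theta)^2}\le\cM(\alpha):=\frac13+\frac1\pi\int_0^1\frac{4t\,\Lambda_t(\alpha)}{(1+2t^2)^2}\,dt,
\]
with equality if $\psi\le\pi/2$. The function $\cM$ is symmetric and concave. For $\psi\le\pi/2$, substituting $\tan\theta$ as the variable yields
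\[
\cM(\alpha)=\sum_{i=1}^2\frac1{R_i}\Big(\frac12+\frac1\pi\arctan\frac{\tan\alpha_i+3\tan\alpha_{3-i}}{2R_i}\Big),\qquad R_i:=\sqrt{3+2\tan^2\alpha_i}.
\]
This formula gives the following values, to within $10^{-5}$:
\[
\begin{array}{c|ccc}
s&0.43&0.51&0.59\\\hline
\cM(s,s)&0.69916&0.70277&0.69882
\end{array}
\qquad
\begin{array}{c|ccc}
s&0.32&0.33&0.34\\\hline
\cM(s,2s)&0.69904&0.69921&0.69911
\end{array}
\]
Suppose that a concave function takes the values $f_-,f_0,f_+$ at three equally spaced points, with $f_0$ the largest. Then it is everywhere at most $2f_0-\min\{f_-,f_+\}$. So $\cM\le0.707$ on the diagonal, and hence everywhere, and $\cM<0.69945$ on the line $\alpha_2=2\alpha_1$.

The set $\{\cM\ge0.69945\}$ is convex and symmetric, and it contains $(0.51,0.51)$. It misses that line and the points $(0.43,0.43)$ and $(0.59,0.59)$. Its points therefore satisfy $0.86<\psi<1.18$ and $\chi:=\alpha_2-\alpha_1<\psi/3$. For $\chi\ge0$ it follows that
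\[
\frac ab=\frac{\sin\chi}{\sin\psi}\le\frac1{1+2\cos(2\psi/3)}<0.415,\qquad
0.458<\tan\frac\psi2\le b=\frac{\sin\psi}{\cos\psi+\cos\chi}<0.71.\qedhere
\]
\end{proof}

In the range singled out by Lemma \ref{le:angle} we need a sharp inequality.

\begin{lem}\label{le:sharp}
Let $0\le a\le0.415\,b$ and $0.458\le b\le0.71$. If $H(F,G)<\infty$, then
\[
H(F,G)+\beta\,\E\big(|F+aG|-b|G|\big)^2\ge(1+\beta)\lambda_*-\frac{0.96\,\beta b}{\sqrt{1+\beta}}\,\cW_2(G,\zeta).
\]
\end{lem}
\begin{proof}
Put $d:=\beta b/\sqrt{1+\beta}$ and $v:=a/\sqrt{1+\beta}$. By \eqref{eq:num}, $0.51\le d\le0.81$ and $v^2\le0.03$. Write $\Delta(u,w):=|u+aw|-b|w|$. Completing the square on each side of $u=-aw$ gives
\begin{equation}\label{eq:partition}
\int e^{-\beta\Delta(u,w)^2/2}\,d\gamma_1(u)=\frac{e^{-(d^2/\beta+\beta v^2)w^2/2}}{\sqrt{1+\beta}}\,J(d|w|,v|w|),
\end{equation}
where $J(s,t):=e^{st}\Phi(s+t)+e^{-st}\Phi(s-t)$. We have $J_{tt}=s^2J+2s\varphi(s)e^{-t^2/2}$, $J(s,0)=2\Phi(s)$ and $J_t(s,0)=0$. For $s,t\ge0$, the bound $\sinh u\le u\cosh u$ and \eqref{eq:mills} therefore give
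\[
J(s,t)=2\Phi(s)\cosh(st)+2\varphi(s)\int_0^t\sinh(s(t-u))e^{-u^2/2}\,du\le2\Phi(s)\cosh(st)\,e^{0.15t^2}.
\]
Let $f(t):=\log(2\Phi(dt))-d^2t^2/(2\beta)$. Applying \eqref{eq:gibbs} with $h(u,w)=-\beta\Delta(u,w)^2/2-f(|w|)$, we get
\begin{equation}\label{eq:three}
H(F,G)+\beta\,\E\Delta(F,G)^2\ge\log(1+\beta)-2\E f(|G|)-2\log I,
\end{equation}
where $I:=\E\big[e^{-(\beta-0.3)v^2\zeta^2/2}\cosh(dv\zeta^2)\big]$.

We first bound $I$. Let $B:=1+(\beta-0.3)v^2$, so that $B^2-4d^2v^2\ge1$. Then $I=\frac12\sum_\pm(B\pm2dv)^{-1/2}$, and
\[
I^2=\frac{B+\sqrt{B^2-4d^2v^2}}{2(B^2-4d^2v^2)}\le\frac{B-d^2v^2/B}{B^2-4d^2v^2}\le\frac{1+3d^2v^2}B.
\]
Consequently,
\begin{equation}\label{eq:I}
2\log I\le v^2(3d^2-1.62)_+\le0.14\,(d-0.73)_+\le(d-d_*)^2/\beta.
\end{equation}
The last step uses $(d-0.62)^2\ge0.44(d-0.73)$.

We next bound $\E f(|G|)$. Since $f$ is concave, an optimal coupling of $G$ and $\zeta$ gives
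\begin{equation}\label{eq:f}
\E f(|G|)\le g(d)-\frac{d^2}{2\beta}+d\sqrt{Q(d)}\,\cW_2(G,\zeta),\qquad Q(d):=\E\Big(\kappa(d|\zeta|)-\frac{d|\zeta|}\beta\Big)^2.
\end{equation}
For $t\ge0$ we have $\varphi(t)(t^3-3t)\le0.15$, with the maximum at $t^2=3+\sqrt6$. Together with $\Phi(\sqrt3)>0.95$ and \eqref{eq:mills}, this gives
\[
(t\kappa)''=\kappa\,(t^3-3t)+3(t\kappa)^2+2\kappa^2(t\kappa-1)\le0.16+0.27<1/\beta.
\]
As $\kappa^2$ is convex, so is $(\kappa-t/\beta)^2$ on $[0,\infty)$, and hence so is $Q$. Integration by parts gives $g'(d)=2/\pi+d\,\E\kappa'(d|\zeta|)$. Using $\kappa^2=-\kappa'-t\kappa$, we find
\[
Q(d)=\frac{2/\pi-g'(d)}d-\Big(1+\frac2\beta\Big)dg'(d)+\frac{d^2}{\beta^2}.
\]
By \eqref{eq:table} and \eqref{eq:num}, $Q(0.51)$ and $Q(0.81)$ are less than $0.23$. Thus $\sqrt{Q(d)}\le0.48$. Now insert \eqref{eq:I} and \eqref{eq:f} into \eqref{eq:three} and apply \eqref{eq:saddle}.
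\end{proof}

The last two lemmas together give the bound on $\lambda$ that we need.

\begin{lem}\label{le:plane}
If $y,z,\Gamma,\tau,\xi$ are as in the conclusion of Lemma \ref{le:reduce}, then $\lambda\ge\lambda_*$. If moreover $H(\xi)=0$, then $\lambda\ge1-4/\pi^2$.
\end{lem}
\begin{proof}
Let $\Delta:=\big||\ip{y,\xi}|-|\ip{z,\xi}|\big|=\min\{|\ip{y-z,\xi}|,|\ip{y+z,\xi}|\}$. Since $\xi$ has a density and $y\ne\pm z$, we have $\Delta>0$ almost surely, so $\Gamma>0$. By (d), we can rescale $y,z,\Gamma,\tau$ so that $\min_{0\le t\le1}\|y-tz\|_2=1$. Then $\Gamma\le1$.

If $\ip{y-z,z}<0$, then in suitable orthonormal coordinates $y=(1,a)$ and $z=(0,b)$ with $0\le a<b$. In this case $\Delta=\Delta_\alpha(\xi)$, with $\alpha$ determined by \eqref{eq:ab}. If $\ip{y-z,z}\ge0$, the minimum is attained at $t=1$. We may then take $y-z=(1,0)$ and $y+z=s(1,\tan\alpha_2)$ with $s\ge1$ and $\alpha_2\ge0$, so that $\Delta\ge\Delta_\alpha(\xi)$ with $\alpha_1=0$. In both cases, if $H(\xi)=0$, then (b) and Lemma \ref{le:angle} give $\lambda\ge\E\Delta^2\ge1-4/\pi^2$.

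For the first assertion, suppose that $\lambda<\lambda_*$. By (a), (b), \eqref{eq:num} and \eqref{eq:gibbs},
\[
0.2383\,(1+2\Gamma^2)\ge H(\xi)+2\E\Delta_\alpha(\xi)^2\ge-2\log\int e^{-\Delta_\alpha^2}d\gamma_2.
\]
The integral is at most $0.707$, which forces $\Gamma\ge0.977$. Since $\Gamma\le1$, the integral is also at least $e^{-0.35745}>0.69945$, so the last part of Lemma \ref{le:angle} applies. It excludes $\alpha_1=0$, so we are in the first case. Lemma \ref{le:sharp} and (a)--(c) now give
\[
\lambda_*(1+\beta\Gamma^2)>H(\xi)+\beta\,\E\Delta^2\ge(1+\beta)\lambda_*-0.96\,\beta\sqrt{\frac{\lambda_*}{1+\beta}}\;\tau,
\]
that is, $\sqrt{\lambda_*(1+\beta)}\,(1-\Gamma^2)<0.96\,\tau$. But (d) with $t=a/b$ gives $1-\Gamma\ge0.585\,\tau$, and hence
\[
\sqrt{\lambda_*(1+\beta)}\,(1-\Gamma^2)\ge0.832\cdot1.977\cdot0.585\,\tau\ge0.96\,\tau.
\]
This is a contradiction.
\end{proof}

To construct spurious solutions we use the quotient property of Gaussian matrices, due to Gluskin \cite{Glu} and used in compressed sensing by Wojtaszczyk \cite{Woj}. We include a proof because we need the sharp constant.

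\begin{lem}\label{le:quotient}
Let $B\in\R^{m\times n'}$ be standard Gaussian, with $n'/m\to\infty$. Eventually, with probability at least $1-e^{-m}$, every $u\in\R^m$ equals $Bw$ for some $w$ with
\[
\|w\|_1\le(1+o(1))\,\|u\|_2\big/\sqrt{2\log(n'/m)}.
\]
\end{lem}
\begin{proof}
Define $t$ by $\PP(|\zeta|\ge t)=p:=(m/n')\log^2(n'/m)$, so that $t=(1+o(1))\sqrt{2\log(n'/m)}$. For a fixed unit vector $v$, at least $n'p/2$ entries of $B^\top v$ have magnitude at least $t$, except with probability $e^{-n'p/8}$. Take a union bound over a $(\sqrt p/5)$-net of the sphere with $e^{O(m\log(n'/m))}$ points. Also, $\|B\|\le3\sqrt{n'}$ except with probability $e^{-n'/2}$. Moving from a unit vector to its nearest net point then changes at most $9n'p/25<n'p/2$ entries of $B^\top v$ by more than $1$. Hence $\|B^\top v\|_\infty\ge t-1$ for all unit $v$, and the claim follows by duality.
\end{proof}

\section{Proofs of Theorems \ref{th:all} and \ref{th:one}}

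\begin{proof}[Proof of Theorem \ref{th:all}]
(i) Suppose that the claim fails with $K=j$ and $c=1/j$ for every integer $j\ge2$. A subsequence of the counterexamples satisfies \eqref{eq:regime} with $\lambda\le2/(C_*+\epsilon)<\lambda_*$. The event $\mathcal E$ that \eqref{eq:stable} fails has probability at least $e^{-m/j}$. Choose $A\in\mathcal E$ by Lemma \ref{le:typical}, with $S_0=\emptyset$, and choose a pair $(x_0,x)$ violating \eqref{eq:stable}. After rescaling, and replacing $x$ by $-x$ if necessary, the pair satisfies the assumptions of Lemma \ref{le:reduce}. Lemma \ref{le:plane} gives $\lambda\ge\lambda_*$, a contradiction.

(ii) Deleting rows preserves the conclusion, so we may take $m=\lfloor(C_*-\epsilon)k\log(n/k)\rfloor$. Consider any sequence with $k\to\infty$ and $n/k\to\infty$. It satisfies \eqref{eq:regime} with $\lambda>\lambda_*$. Arguing by contradiction as in (i), it suffices to show that along this sequence the conclusion fails with exponentially small probability in $m$. We use a truncated second moment and then concentration, a combination that goes back to Frieze \cite{Fri}. See \cite{GZ} for a second moment argument in sparse linear regression.

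We begin with the extremal law. Let $b:=d_*\sqrt{1+\beta}/\beta<1$ and
\[
r(u,w):=\frac{e^{-\beta(|u|-b|w|)^2/2}}{Z(w)},\qquad Z(w):=\int e^{-\beta(|u|-b|w|)^2/2}\,d\gamma_1(u).
\]
Let $(F,G)$ have density $r$ with respect to $\gamma_2$, so that $G$ is standard normal. By \eqref{eq:partition} with $a=0$,
\[
-2\E\log Z(G)=\log(1+\beta)+d^2/\beta-2g(d),\qquad d=\beta b/\sqrt{1+\beta}.
\]
This identity is valid for every positive value of $\beta$, so we may differentiate it in $\beta$ with $b$ fixed. The partial derivative of the right side in $d$ vanishes at our parameters. Using also the equality case of \eqref{eq:saddle}, we obtain
\begin{equation}\label{eq:extremal}
\E(|F|-b|G|)^2=\frac1{1+\beta}-\frac{d_*^2}{\beta^2}=\lambda_*,\qquad H(F,G)=(1+\beta)\lambda_*-\beta\lambda_*=\lambda_*.
\end{equation}

We now find a signal whose measurements follow this law. Let $a^1:=Ae_1$ be the first column of $A$. From the other columns take $k$ disjoint groups of size $N:=\lfloor n/(3k)\rfloor$, and let $B$ consist of the remaining $n'\ge n/2$ columns. Each $\omega\in[N]^k$ selects one index from each group. Let $x_\omega$ equal $k^{-1/2}$ at these indices and $0$ elsewhere. Put
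\[
D_\omega:=\big\||Ax_\omega|-b|a^1|\big\|_2,\qquad D:=\min_\omega D_\omega,\qquad\cL_\omega:=\prod_{i=1}^mr\big((Ax_\omega)_i,a^1_i\big).
\]
Let $\PP_\omega$ be the probability measure with density $\cL_\omega$ with respect to $\PP$. For $V\subset[k]$, let $\cL_{\omega,V}$ be the conditional expectation of $\cL_\omega$ under $\PP$, given $a^1$ and the columns selected from the groups in $V$.

Under $\PP_\omega$, $\cL_{\omega,V}$ is a product of $m$ independent copies of a positive variable $R_V$. By \eqref{eq:ou}, applied conditionally on the first column, and by \eqref{eq:extremal},
\[
\E_\omega\log R_V\le\frac{|V|}k\cdot\frac{\lambda_*}2.
\]
Moreover $\E_\omega R_V^{-1}=1$, and \eqref{eq:partition} shows that the logarithm of the $i$th factor is at most $C(1+(a_i^1)^2)$ for an absolute constant $C$. So $\log R_V$ is subexponential, uniformly in $V$. Fix $\eta>0$, and let $\mathcal E_\omega$ be the event that
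\[
D_\omega\le(\sqrt{\lambda_*}+\eta)\sqrt m\qquad\text{and}\qquad\log\cL_{\omega,V}\le m\Big(\frac{\lambda_*|V|}{2k}+\eta\Big)\quad\text{for all }V\subset[k].
\]
The law of large numbers, Bernstein's inequality and a union bound over the $2^k=e^{o(m)}$ sets $V$ give $\PP_\omega(\mathcal E_\omega)\to1$.

Thus $T:=N^{-k}\sum_\omega\cL_\omega\mathbf 1_{\mathcal E_\omega}$ satisfies $\E T\to1$. If $\omega$ and $\omega'$ agree exactly on $V$, then
\[
\E[\cL_\omega\mathbf 1_{\mathcal E_\omega}\cL_{\omega'}]=\E_\omega[\mathbf 1_{\mathcal E_\omega}\cL_{\omega,V}]\le e^{m\lambda_*|V|/(2k)+\eta m}.
\]
Since $\lambda>\lambda_*$, we eventually have $\log N\ge m\lambda_*/(2k)$. Hence
\[
\E T^2\le\sum_{V\subset[k]}N^{-|V|}e^{m\lambda_*|V|/(2k)+\eta m}\le2^ke^{\eta m}.
\]
It follows that $D\le(\sqrt{\lambda_*}+\eta)\sqrt m$ with probability at least $(\E T)^2/\E T^2\ge e^{-2\eta m}$. But $D$ is a $2$-Lipschitz function of $A$, so concentration forces $\E D\le(\sqrt{\lambda_*}+\eta+4\sqrt\eta)\sqrt m$. Fix $\lambda'\in(\lambda_*,\lambda)$ and take $\eta$ small. By concentration again, $D\le\sqrt{\lambda'm}$ except with exponentially small probability.

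Finally, let $x_0:=x_\omega$ attain $D$. Choose $u\in\R^m$ with $|ba^1+u|=|Ax_0|$ and $\|u\|_2=D$. Since $\log(n'/m)=(1+o(1))\log(n/k)$, Lemma \ref{le:quotient} gives $w\in\R^n$, supported on the columns of $B$, with $Aw=u$ and $\|w\|_1\le(1+o(1))\sqrt{k\lambda'/\lambda}$. Then $x:=be_1+w$ satisfies $|Ax|=|Ax_0|$. As $k\to\infty$, eventually
\[
\|x\|_1\le1+(1+o(1))\sqrt{k\lambda'/\lambda}<\sqrt k=\|x_0\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:one}]
Note that $2/C_0=1-4/\pi^2$. For (i), repeat the proof of Theorem \ref{th:all}(i) with the given sets $S_0$. A sequence of counterexamples has $\lambda<1-4/\pi^2$, and Lemma \ref{le:reduce} now gives $H(\xi)=0$. This contradicts Lemma \ref{le:plane}.

For (ii), it again suffices to consider a sequence with $k\to\infty$ that satisfies \eqref{eq:regime} with $\lambda>1-4/\pi^2$. We may assume that $1\notin S_0$. Take $b:=2/\pi$ and $\lambda'\in(1-4/\pi^2,\lambda)$. The vectors $Ax_0$ and $a^1$ are independent and standard Gaussian, so $D:=\||Ax_0|-b|a^1|\|_2$ satisfies $\E D^2=(1-4/\pi^2)m$. By concentration, $D\le\sqrt{\lambda'm}$ except with exponentially small probability. The last paragraph of the previous proof applies, with $B$ formed by the columns outside $S_0\cup\{1\}$.
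\end{proof}

\section{Discussion and future directions}

We have found the exact leading constant in the number of Gaussian measurements needed by phaseless $\ell_1$ minimization, both for uniform recovery and for a fixed signal. The results concern large $n/k$. The transition curve at a fixed ratio $k/n$ remains open, and because our proof uses compactness it gives no explicit values for $K$ and $c$. The symmetrization in Lemma \ref{le:angle} is specific to real signals, and it would be interesting to find the constants in the complex setting of \cite{XX1,XX2}. Finally, our theorems describe the global minimizers of \eqref{eq:l1}. They do not address the algorithmic question raised in \cite{VX}, of recovering a sparse signal efficiently from $O(k\log(n/k))$ phaseless Gaussian measurements.

\end{document}
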